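\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{Semigroups on Spheres: beyond dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct, on every sphere of dimension at least three, a continuous
associative multiplication with a zero for which each point has an idempotent left
identity and an idempotent right identity. Thus the theorem of Cohen and Koch, by
which a semigroup on a closed surface with $S=ESE$ equals its minimal ideal, fails
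in every higher dimension. This determines the spheres that carry a multiplication
with zero and $S=ESE$.

\vspace{2pt}\noindent\textsl{Keywords}: compact semigroup, multiplication on a
manifold, idempotent, cellular set.

\vspace{2pt}\noindent\textsl{2020 Mathematics Subject Classification}: 22A15,
54H15, 57N60.
\end{abstract}

\section{Introduction}

Closed manifolds leave little room for multiplications with an identity: a
topological monoid on a closed connected manifold is a group \cite{Wa53,MS59}.
Without an identity, every space carries the multiplications $xy=x$ and $xy=0$.
One of the early themes of the subject, going back to Wallace \cite{Wa55} and to
Koch and Wallace \cite{KW58}, is how far the identity can be weakened before the
rigidity of manifolds is lost. A standard weakening is the condition $S=ESE$,
where $E$ is the set of idempotents. It allows each element to have its own left
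identity and its own right identity. In this paper we show that this condition
does not make manifolds of dimension at least three rigid: for every $n\geq 3$,
the sphere $\Sph^n$ is a topological semigroup with a zero and with $S=ESE$
(Theorem \ref{thm:main}).

In dimension two the opposite is true. Cohen and Koch \cite{CK65} proved that a
semigroup on a closed connected surface with $S=ESE$ coincides with its minimal
ideal $K$. McCharen \cite{Mc71} extended their theorem to continua that are
finitely floored in dimension two. As far as we know, the question whether $S=ESE$
forces $S=K$ on closed manifolds of higher dimension has remained open since then,
even for spheres. Our result answers it in the negative in all the remaining
dimensions.

The closest earlier construction is due to Hudson \cite{Hu63}, who found a
continuum semigroup with zero and $S=ESE$ that is not acyclic. In her example a
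$2$-sphere is covered by sets of the form $eSf$, and the idempotents lie on arcs
that stick out of the sphere. Our way of covering a single sphere is modelled on
hers. The difficulty on a manifold is that nothing may stick out. If the arcs are
surrounded by new spheres, then the new points need identities as well, and these
lie on further arcs. We let this process run forever. The arcs form an infinite
tree, and the spheres split in pairs of pants over its vertices. The identities
are supplied by the ends of the tree. Each vertex of the tree is itself an
operator, which we call a \emph{folding datum}, acting on the part of the space
built three steps earlier. An infinite process of some kind is unavoidable,
because finitely many idempotents never suffice (Proposition \ref{prop:finite}).

Section 2 collects the facts on semigroups and cellular sets that we need.
Section 3 reduces the construction of a multiplication to that of two commuting
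actions. In Section 4 we associate a space with every tower of finite sets and
prove that it is a sphere. In Section 5 we introduce \emph{folding towers} and let
them act on their spheres. In Section 6 we build a folding tower with enough
idempotents and prove the main theorem. Section 7 compares it with the
two-dimensional case, and Section 8 contains examples.

\section{Preliminaries}

\subsection{Compact semigroups}

A \emph{semigroup} is a nonempty Hausdorff space with a jointly continuous
associative multiplication; see \cite{HM66} for the general theory. If $S$ is a
compact semigroup, then its set $E$ of idempotents is closed, and hence so is
$ESE$. Note that $x\in ESE$ iff $ex=x=xf$ for some $e,f\in E$. A compact semigroup
has a unique minimal ideal $K$, and $K=\{0\}$ if $S$ has a zero. Manifolds are
topological, and \emph{closed} means compact and without boundary.

\subsection{Cellular sets}

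A subset of $\Sph^n$ is \emph{cellular} if it is the intersection of a sequence of
closed $n$-cells, each contained in the interior of the preceding one. A map
between compact metric spaces is a \emph{near-homeomorphism} if it is a uniform
limit of homeomorphisms. We use the following classical results.

\begin{fact}\label{fact:top}
\begin{enumerate}
\item If an $(n-1)$-sphere is bicollared in $\Sph^n$, then the closures of its two
complementary components are $n$-cells {\em\cite{Br60a}}.
\item If each of finitely many disjoint cellular subsets of $\Sph^n$ is collapsed
to a point, then the quotient is homeomorphic to $\Sph^n$ and the quotient map is
a near-homeomorphism {\em\cite{Br60a,Da86}}.
\item A subpolyhedron of a PL $n$-sphere that is a finite tree is cellular, since
its regular neighbourhoods are balls {\em\cite{RS72}}.
\item The inverse limit of a sequence of copies of a compact metric space $X$,
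whose bonding maps are near-homeomorphisms, is homeomorphic to $X$
{\em\cite{Br60b}}.
\end{enumerate}
\end{fact}

\section{Graded semigroups and their envelopes}

A \emph{graded semigroup} is a compact semigroup $B$ with a continuous map
$\ell:B\to[0,\infty]$, called the \emph{level}, such that
$\ell(bb')=\min(\ell(b),\ell(b'))$.

\begin{definition}\label{def:env}
An \emph{envelope} of a graded semigroup $B$ is a compact Hausdorff space
$S\supseteq B$, with a continuous retraction $\pi:S\to B$ and with continuous left
and right actions of $B$ extending the multiplication of $B$, such that for all
$b,b'\in B$ and $x\in S$:

\noindent{\em EN1.} $(bx)b'=b(xb')$;

\noindent{\em EN2.} $\pi(bx)=b\pi(x)$ and $\pi(xb)=\pi(x)b$;

\noindent{\em EN3.} if $\ell(b)\leq\ell(\pi(x))$, then $bx=b\pi(x)$ and
$xb=\pi(x)b$.
\end{definition}

\noindent We write $\ell(x)$ for $\ell(\pi(x))$.

\begin{prop}\label{prop:env}
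Every envelope $S$ of $B$ is a compact semigroup under the product
\[
x\cdot y=\begin{cases}\pi(x)y&\text{if }\ell(x)\geq\ell(y),\\
x\pi(y)&\text{if }\ell(x)\leq\ell(y).\end{cases}
\]
This product extends both actions, and a zero of $B$ of level $0$ is a zero of $S$.
\end{prop}

\begin{proof}
If $\ell(x)=\ell(y)$, then both formulas give $\pi(x)\pi(y)$ by EN3. So the
product is well defined. It is continuous because it is continuous on each of two
closed sets covering $S\times S$. By EN2, $\pi(x\cdot y)=\pi(x)\pi(y)$, and hence
$\ell(x\cdot y)=\min(\ell(x),\ell(y))$.

Let $x,y,z\in S$. If $y$ has the least level of the three, then
$(x\cdot y)\cdot z=(\pi(x)y)\pi(z)$ and $x\cdot(y\cdot z)=\pi(x)(y\pi(z))$, and
these agree by EN1. If $x$ has the least level, then both products equal
$x(\pi(y)\pi(z))$. If $z$ has the least level, then both equal $(\pi(x)\pi(y))z$.
The last assertion follows from EN3.
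\end{proof}

\section{Towers and their spheres}

\subsection{The tree of a tower}

A \emph{tower} $\A$ is a sequence of finite sets $A_0,A_1,\dots$ with surjections
$A_{m+1}\to A_m$, where $A_0$ is a singleton. Let $A_\infty$ be its inverse limit,
and let $u|_m$ denote the image of $u\in A_\infty$ in $A_m$. Define $B$ as the
quotient of $[0,\infty]\times A_\infty$ by the closed equivalence relation
\[
(s,u)\sim(s,v)\quad\text{iff}\quad u|_{\lceil s\rceil}=v|_{\lceil s\rceil},
\]
where $\lceil\infty\rceil=\infty$ and $u|_\infty=u$. We write $\la s,u\ra$ for the
class of $(s,u)$, and put $\ell(\la s,u\ra)=s$.

The points of finite level form a locally finite rooted tree $B^\circ$. Its
vertices of level $m$ are the elements of $A_m$, and each $w\in A_m$ with $m\geq1$
is joined by an edge to its image in $A_{m-1}$. The points of level $\infty$ are
called \emph{ends}. If the $A_m$ are semigroups and the surjections are
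homomorphisms, then $B$ is a graded semigroup under
\[
\la s,u\ra\la t,v\ra=\la\min(s,t),uv\ra,
\]
and the root is a zero of level $0$.

We need a second copy $T$ of the tree $B^\circ$, with the path metric $d$ in which
each edge has length $5$. The \emph{core} and the \emph{star} of a vertex are the
closed balls around it of radius $1$ and $2$, respectively. What remains of an
edge outside the stars is its open \emph{middle segment}. Let $p:T\to B^\circ$
collapse each star to its vertex, and map each middle segment linearly onto the
corresponding open edge. Put
\[
\ell(q)=\ell(p(q))\quad(q\in T),\qquad T_k=\{q\in T\mid\ell(q)\leq k\}.
\]
Thus $T_k$ is empty for $k<0$. For an integer $k\geq0$, it is a finite tree that
depends only on $A_0,\dots,A_{k+1}$.

Choose a cyclic order of the edges at each vertex, as in a planar drawing of $T$.
Each edge then has two sides. Let $C$ be the \emph{contour} of $T$. It consists of
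two copies of each closed edge, one for each side, where two sides are joined at a
vertex if they bound the same corner there. Let $c:C\to T$ be the natural map. We
regard a \emph{side} of the closed edge $\varepsilon$ as a continuous section
$\sigma:\varepsilon\to C$ of $c$. The images of the sides cover $C$.

\subsection{The space of a tower}

From now on, fix $n\geq3$ and let $D=[-1,1]^{n-2}$. A triple
$(\theta,a,z)\in C\times[0,1]\times D$ is \emph{degenerate} if $a=0$ or
$z\in\partial D$.

\begin{definition}\label{def:space}
Let $S^\circ$ be the quotient of $C\times[0,1]\times D$ by the following
identifications:

\noindent{\em ID1.} $(\theta,1,z)\sim(\theta',1,z)$ if $c(\theta)=c(\theta')$;

\noindent{\em ID2.} two degenerate triples $(\theta,a,z)$ and $(\theta',a',z')$
are identified if $pc(\theta)=pc(\theta')$.

\noindent Write $[\theta,a,z]$ for the class of a triple, put
$\pi([\theta,a,z])=pc(\theta)$, and identify the classes of degenerate triples
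with the points of $B^\circ$ by means of $\pi$. The \emph{space} $S(\A)$ of the
tower is the union of $S^\circ$ and the set of ends, on which $\pi$ is the
identity. Its topology is generated by the open subsets of $S^\circ$ and the sets
$\pi^{-1}(U)$ with $U$ open in $B$.
\end{definition}

\noindent The equivalence relation is closed, and for each finite $k$ the triples
of level at most $k$ form a compact saturated set. So $S^\circ$ is locally compact
Hausdorff and $\pi:S^\circ\to B^\circ$ is proper. Hence $S(\A)$ is a compact
metrizable space, $\pi$ retracts it onto $B$, and $S^\circ$ is dense in it.

\begin{lemma}\label{lem:conv}
Let $(x_i)$ be a sequence in $S(\A)$ such that $\pi(x_i)\to b$. Then $x_i\to b$ in
each of the following cases:
\begin{enumerate}
\item $b$ is an end;
\item $b\in B^\circ$, $x_i=[\theta_i,a_i,z_i]$ and
$\min(a_i,1-\|z_i\|_\infty)\to0$.
\end{enumerate}
\end{lemma}

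\begin{proof}
In both cases, every cluster point $x$ of the sequence lies in $B$ and satisfies
$\pi(x)=b$. So $x=b$, and the claim follows by compactness.
\end{proof}

\begin{prop}\label{prop:sphere}
For every tower $\A$, the space $S(\A)$ is homeomorphic to $\Sph^n$.
\end{prop}

\begin{proof}
Over an open middle segment, the space is the product of the segment with a fibre.
This fibre consists of two copies of $[0,1]\times D$ glued along $\{1\}\times D$,
with the boundary of the resulting $(n-1)$-cube collapsed to a point. So it is a
bicollared $(n-1)$-sphere.

For $m\geq0$, the set $\{x\in S(\A)\mid\ell(x)\geq m+\frac12\}$ is a disjoint
union of closed pieces, one for each element of $A_{m+1}$. Let $\Sigma_m$ be the
quotient of $S(\A)$ in which each piece is collapsed to a point. These quotients
separate the points of $S(\A)$, so $S(\A)=\varprojlim\Sigma_m$.

\smallskip\noindent\emph{Claim.} $\Sigma_m$ is homeomorphic to $\Sph^n$.

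\smallskip\noindent
Let $T'=T_{m+1/2}$, and call its points of level $m+\frac12$ the \emph{cut points}.
Identifying the two points of $c^{-1}(T')$ over each cut point gives the contour
$C'$ of the finite planar tree $T'$, which is a circle. The mapping cylinder
\[
N=(C'\times[0,1])/\bigl((\theta,1)\sim(\theta',1)\text{ if }
c(\theta)=c(\theta')\bigr)
\]
is a planar regular neighbourhood of $T'$. It is a PL disc with boundary
$C'\times\{0\}$, and it contains $T'$ as a subpolyhedron. Hence $\Omega=N\times D$
is a PL $n$-ball, and $\partial\Omega$ consists of the degenerate triples. Let
$g:\partial\Omega\to T'$ be induced by $c$. The map
\[
\partial\Omega\times[0,1]\to\Omega,\qquad
((\theta,a,z),t)\mapsto(\theta,\,1-t(1-a),\,tz),
\]
identifies $\Omega$, over $T'$, with the mapping cylinder of $g$. Indeed, $t$ is
recovered from an image point $(\theta,a',z')$ as $\max(1-a',\|z'\|_\infty)$, and
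at $t=0$ the map is $g$ followed by the inclusion $T'\times\{0\}\subseteq\Omega$.

Let $S'=\Omega\cup_gT'$. Then $S'$ is the double mapping cylinder of
$T'\leftarrow\partial\Omega\to T'$. It is therefore homeomorphic to the double of
$\Omega$, a PL $n$-sphere, in such a way that the attached tree $T'$ corresponds
to $T'\times\{0\}$ in the second copy of $\Omega$.

The space $\Sigma_m$ is obtained from $S'$ by collapsing finitely many disjoint
sets: the stars in the attached tree, and the fibres over the cut points. The
stars are cellular by Fact \ref{fact:top}.3. The fibres over the points just below
a cut point are bicollared spheres. By Fact \ref{fact:top}.1 they bound nested
$n$-cells, whose intersection is the fibre over the cut point. So this fibre is
cellular too, and the claim follows from Fact \ref{fact:top}.2.

\smallskip
The bonding map $\Sigma_{m+1}\to\Sigma_m$ collapses the images of the pieces
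indexed by $A_{m+1}$. Each of these is the intersection of the nested $n$-cells
bounded by the fibres just below it, again by Fact \ref{fact:top}.1. So the
bonding maps are near-homeomorphisms, and Fact \ref{fact:top}.4 applies.
\end{proof}

\section{Folding towers and their actions}

\subsection{Folding data}

\begin{definition}\label{def:data}
A \emph{folding datum} on $T$ is a triple $g=(\chi,\varphi,\psi)$ such that:

\noindent{\em FD1.} $\chi:T\to[0,1]$, $\varphi:\{\chi>0\}\to C$ and
$\psi:T\to[-1,1]$ are continuous;

\noindent{\em FD2.} whenever $\chi(q)>0$, the point $r(q):=c\varphi(q)$ either
equals $q$ or lies in the same core as $q$;

\noindent{\em FD3.} $\psi$ is constant on each core.

\noindent Folding data on $T_k$, for an integer $k$, are defined in the same way.
\end{definition}

\noindent We write $\chi_g,\varphi_g,\psi_g,r_g$ for the maps belonging to $g$,
and say that $g$ \emph{vanishes} at $q$ if $\chi_g(q)=\psi_g(q)=0$. The datum that
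vanishes everywhere is denoted by $0$. There is exactly one datum on the empty
set. By FD2 and FD3, for all data $g,h$ we have
\begin{equation}\label{eq:inv}
p\circ r_g=p\quad\text{and}\quad\psi_h\circ r_g=\psi_h
\qquad\text{on }\{\chi_g>0\}.
\end{equation}
The product of two data is defined by
\[
\chi_{gh}=\min(\chi_g\circ r_h,\ \chi_h),\qquad
\varphi_{gh}=\varphi_g\circ r_h,\qquad
\psi_{gh}=\sgn(\psi_h)\min(|\psi_g|,|\psi_h|),
\]
where $\chi_{gh}=0$ wherever $\chi_h=0$. Then $r_{gh}=r_g\circ r_h$, and $gh$ is
again a datum. This product is associative: on the set where it is positive,
$\chi_{fgh}$ is $\min(\chi_f\circ r_g\circ r_h,\ \chi_g\circ r_h,\ \chi_h)$ for
either bracketing, and the other two components are immediate. Since the maps
$r_g$ preserve levels, restriction to $T_k$ is a homomorphism.

\begin{definition}\label{def:ft}
A \emph{folding tower} is a tower $\A$, together with a choice of cyclic orders on
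its tree, such that:

\noindent{\em FT1.} $A_m$ is a semigroup of folding data on $T_{m-3}$, and the map
$A_{m+1}\to A_m$ is restriction. Thus $A_\infty$ is a semigroup of folding data on
$T$.

\noindent{\em FT2.} For all $u\in A_\infty$ and $q\in T$, if $\chi_u(q)>0$ then
$\la\infty,u\ra\,p(q)=p(q)$, and if $\psi_u(q)\neq0$ then
$p(q)\,\la\infty,u\ra=p(q)$.

\noindent It is \emph{full} if, in addition, the following holds for every closed
edge $\varepsilon$ of $T$:

\noindent{\em FT3.} For each side $\sigma$ of $\varepsilon$ there is an idempotent
$u\in A_\infty$ with $\chi_u=1$ and $\varphi_u=\sigma$ on $\varepsilon$. For each
$\eta\in\{1,-1\}$ there is an idempotent $v\in A_\infty$ with $\psi_v=\eta$ on
$\varepsilon$.
\end{definition}

\noindent FT1 is not circular, because $T_{m-3}$ depends only on
$A_0,\dots,A_{m-2}$.

\subsection{The two actions}

Let $\A$ be a folding tower. For $s\in[0,\infty]$ and $q\in T$, put
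\[
\kappa_s(q)=\min\bigl(1,\max(0,\,s-3-\ell(q))\bigr).
\]
With $b=\la s,u\ra\in B$ we associate the folding datum given by
\[
\chi_b=\min(\chi_u,\kappa_s),\qquad
\varphi_b=\varphi_u|_{\{\chi_b>0\}},\qquad
\psi_b=\sgn(\psi_u)\min(|\psi_u|,\kappa_s).
\]
It does not depend on the representative $u$, because $\kappa_s$ vanishes outside
$T_{\lceil s\rceil-3}$.

\begin{lemma}\label{lem:rep}
\begin{enumerate}
\item The datum of $bb'$ is the product of the data of $b$ and $b'$.
\item If $\chi_b(q)>0$ then $b\,p(q)=p(q)$. If $\psi_b(q)\neq0$ then
$p(q)\,b=p(q)$.
\item If $\ell(b)\leq\ell(q)$, then the datum of $b$ vanishes at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $\kappa_{\min(s,t)}=\min(\kappa_s,\kappa_t)$, and
$\kappa_s\circ r_g=\kappa_s$ by \eqref{eq:inv}.\\
2. In either case $s>\ell(q)$. So multiplying $p(q)$ by $\la s,u\ra$ has the same
effect as multiplying it by $\la\infty,u\ra$, and FT2 applies.\\
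3. Here $\kappa_s(q)=0$.
\end{proof}

\noindent For $t,y\in[-1,1]$ with $y\neq0$, put $t*y=\sgn(y)\max(|t|,1-|y|)$. Let
$b\in B$ and $x=[\theta,a,z]\in S^\circ$. Write $q=c(\theta)$ and $z=(z_1,z')$
with $z_1\in[-1,1]$. We define
\begin{align*}
bx&=\begin{cases}[\varphi_b(q),\ \min(a,\chi_b(q)),\ z]&\text{if }\chi_b(q)>0,\\
b\,\pi(x)&\text{otherwise,}\end{cases}\\
xb&=\begin{cases}[\theta,\ a,\ (z_1*\psi_b(q),z')]&\text{if }\psi_b(q)\neq0,\\
\pi(x)\,b&\text{otherwise.}\end{cases}
\end{align*}
If $x$ is an end, then $bx$ and $xb$ are the products in $B$.

\begin{prop}\label{prop:action}
For every folding tower $\A$, these formulas make $S(\A)$ an envelope of $B$.
\end{prop}

\begin{proof}
\emph{The formulas are well defined.} The formula for $bx$ depends on $\theta$
only through $q$. The formula for $xb$ leaves $\theta$ and $a$ unchanged, and its
remaining ingredients depend on $\theta$ only through $q$. So both respect ID1. By
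\eqref{eq:inv} and Lemma \ref{lem:rep}.2,
\[
\pi(bx)=b\pi(x)\quad\text{and}\quad\pi(xb)=\pi(x)b
\]
in all cases. Moreover, both formulas send degenerate triples into $B$. Hence they
respect ID2, extend the multiplication of $B$, and satisfy EN2. EN3 follows from
Lemma \ref{lem:rep}.3.

\emph{They define commuting actions.} This is clear when $x$ is an end, so let
$x=[\theta,a,z]$ and $q=c(\theta)$. By EN2, the two sides of each identity below
have the same image under $\pi$. So they agree whenever both lie in $B$.

If $\chi_{bb'}(q)>0$, then by Lemma \ref{lem:rep}.1 both $(bb')x$ and $b(b'x)$
equal
\[
[\varphi_b(r_{b'}(q)),\ \min(a,\chi_{b'}(q),\chi_b(r_{b'}(q))),\ z].
\]
Otherwise $\chi_{b'}(q)=0$ or $\chi_b(r_{b'}(q))=0$, and both lie in $B$.

If $\psi_{bb'}(q)\neq0$, then $(xb)b'=x(bb')$ because
$(z_1*\psi_b(q))*\psi_{b'}(q)=z_1*\psi_{bb'}(q)$. Otherwise both lie in $B$.

If $\chi_b(q)>0$ and $\psi_{b'}(q)\neq0$, then by \eqref{eq:inv} both $(bx)b'$ and
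$b(xb')$ equal
\[
[\varphi_b(q),\ \min(a,\chi_b(q)),\ (z_1*\psi_{b'}(q),z')].
\]
Otherwise both lie in $B$, again by \eqref{eq:inv}. This proves EN1.

\emph{The actions are continuous.} Let $b_i\to b$ and $x_i\to x$. Then
$\pi(b_ix_i)\to b\pi(x)$. Suppose first that $x$ is an end. If $b$ is also an end,
then so is $bx$, and Lemma \ref{lem:conv}.1 gives $b_ix_i\to bx$. If $b$ is not an
end, then eventually $\ell(b_i)\leq\ell(x_i)$, so that $b_ix_i=b_i\pi(x_i)\to bx$.

Now let $x\in S^\circ$. It suffices to find, within every subsequence, a further
subsequence along which $b_ix_i\to bx$. By compactness we may therefore assume
that $x_i=[\theta_i,a_i,z_i]$ and $b_i=\la s_i,u_i\ra$, where
$(\theta_i,a_i,z_i)\to(\theta,a,z)$ and $(s_i,u_i)\to(s,u)$. These limits
represent $x$ and $b$. The points $q_i=c(\theta_i)$ and $q=c(\theta)$ lie in a
single $T_k$, on which $u_i$ eventually agrees with $u$. Hence
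$\chi_{b_i}(q_i)\to\chi_b(q)$.

If $\chi_b(q)>0$, then $b_ix_i\to bx$ by the continuity of $\varphi_u$. If
$\chi_b(q)=0$, then $b_ix_i$ is represented by a triple whose second coordinate is
at most $\chi_{b_i}(q_i)$. So $b_ix_i\to b\pi(x)=bx$ by Lemma \ref{lem:conv}.2.

The same argument applies to the right action. There
$\psi_{b_i}(q_i)\to\psi_b(q)$, and when this limit is $0$ we use the inequality
$|t*y|\geq1-|y|$ to apply Lemma \ref{lem:conv}.2.
\end{proof}

\section{Spheres satisfy $S=ESE$}

\subsection{Tame data}

Subdivide $T$ into segments of length $1$, and subdivide $C$ accordingly. A datum
is \emph{tame} if the following two conditions hold on every unit segment $I$,
with affine coordinate $t\in[0,1]$:
\begin{itemize}
\item each of $\chi$ and $|\psi|$ is one of the functions $0$, $1$, $t$, $1-t$,
$\min(t,1-t)$;
\item on $I\cap\{\chi>0\}$, the map $\varphi$ is the restriction of a simplicial
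map $I\to C$.
\end{itemize}

\begin{lemma}\label{lem:tame}
For every integer $k$, the tame data on $T_k$ form a finite semigroup.
\end{lemma}

\begin{proof}
The set $T_k$ is a union of finitely many unit segments. On each of them there are
finitely many choices for $\chi$, $\varphi$ and $|\psi|$, and $\psi$ has constant
sign where it is nonzero. This proves finiteness.

The five listed functions take the values $0$ and $1$ only at the endpoints, or
are constant, and they take no other value at the endpoints. So the list is closed
under composition with simplicial maps. It is also closed under minima. Since
composites of simplicial maps are simplicial, products of tame data are tame.
\end{proof}

\noindent Let $\varepsilon$ be a closed edge of $T$ joining the levels $j-1$ and
$j$, and let $\mathrm{pr}_\varepsilon:T\to\varepsilon$ be the nearest point
projection. For a side $\sigma$ of $\varepsilon$ and for $\eta\in\{1,-1\}$, define
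two data $\lambda_\sigma$ and $\rho_{\varepsilon,\eta}$ as follows:
\begin{align*}
\lambda_\sigma:&\quad\chi(q)=\max(0,1-d(q,\varepsilon)),\quad
\varphi=\sigma\circ\mathrm{pr}_\varepsilon,\quad\psi=0;\\
\rho_{\varepsilon,\eta}:&\quad\chi=0,\quad
\psi(q)=\eta\min\bigl(1,\max(0,2-d(q,\varepsilon))\bigr).
\end{align*}

\begin{lemma}\label{lem:window}
$\lambda_\sigma$ and $\rho_{\varepsilon,\eta}$ are tame idempotent folding data.
They vanish at every $q$ such that $p(q)\notin p(\varepsilon)$, and hence outside
the levels $[j-1,j]$. They depend only on the part of the tower up to $A_{j+1}$.
\end{lemma}

\begin{proof}
If $0<d(q,\varepsilon)<1$, then $q$ lies in the core of the vertex
$\mathrm{pr}_\varepsilon(q)$. This gives FD2 for $\lambda_\sigma$. Its map $r$ is
$\mathrm{pr}_\varepsilon$, so $\chi\circ r=1$ and $\varphi\circ r=\varphi$, which
gives idempotency. The function $\psi$ of $\rho_{\varepsilon,\eta}$ equals $\eta$
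on the cores of the two endpoints of $\varepsilon$ and vanishes on all other
cores. This gives FD3, and idempotency is immediate. Both data vanish outside the
union of $\varepsilon$ and the stars of its endpoints, and $p$ maps this union
onto $p(\varepsilon)$. Tameness is clear from the formulas.
\end{proof}

\noindent Suppose that $g$ vanishes at all levels greater than $j-2$, and that $h$
vanishes at all levels less than $j-1$. We write $g+h$ for the datum that agrees
with $g$ at levels at most $j-\frac32$ and with $h$ elsewhere. If $g$ and $h$ are
tame idempotents, then so is $g+h$.

\subsection{The recursion}

\begin{prop}\label{prop:full}
There exists a full folding tower.
\end{prop}

\begin{proof}
We construct the tower together with increasing finite sets $\Gamma_j$ of tame
idempotent data, in such a way that:
\begin{itemize}
\item[(a)] the elements of $\Gamma_j$ vanish at all levels greater than $j$;
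\item[(b)] $A_m$ is generated by the restrictions to $T_{m-3}$ of the elements of
$\Gamma_{m-2}$.
\end{itemize}
While the tower is only partly built, an element of $\Gamma_j$ is specified on
$T_j$ and is understood to vanish on all later parts of the tree. Start with
$\Gamma_j=\{0\}$ for $j\leq0$. The semigroups $A_0,A_1,A_2$ consist of the unique
datum on the empty set.

Let $j\geq1$, and suppose that $A_0,\dots,A_{j+1}$ and $\Gamma_{j-1}$ have been
defined. Then $T_j$ is defined, and we fix cyclic orders at those of its vertices
that do not have one yet. For $w\in A_j$, let $\varepsilon_w$ be the edge joining
$w$ to its image in $A_{j-1}$. By (b), $w$ is a product of restrictions of
elements of $\Gamma_{j-2}$. Let $g_w,h_w\in\Gamma_{j-2}$ be the first and the last
factor in one such product. Since they are idempotent,
\begin{equation}\label{eq:units}
(g_w|_{T_{j-3}})\,w=w=w\,(h_w|_{T_{j-3}}).
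\end{equation}
Let $\Gamma_j$ consist of the elements of $\Gamma_{j-1}$ together with the data
\[
g_w+\lambda_\sigma\qquad\text{and}\qquad h_w+\rho_{\varepsilon_w,\eta},
\]
where $w\in A_j$, $\sigma$ is a side of $\varepsilon_w$, and $\eta=\pm1$. By (a)
and Lemma \ref{lem:window}, these sums are defined, they are tame idempotents, and
they satisfy (a).

Define $A_{j+2}$ by (b). It is finite by Lemma \ref{lem:tame}. On $T_{j-2}$, each
new element of $\Gamma_j$ agrees with some $g_w$ or $h_w$, which belongs to
$\Gamma_{j-1}$. So restriction maps $A_{j+2}$ into $A_{j+1}$, and it is onto
because $\Gamma_{j-1}\subseteq\Gamma_j$. This completes the recursion, and FT1
holds.

The set $\Gamma=\bigcup_j\Gamma_j$ is contained in $A_\infty$. On the edge
$\varepsilon_w$, the data just added agree with $\lambda_\sigma$ and
$\rho_{\varepsilon_w,\eta}$. This gives FT3.

It remains to verify FT2. We use repeatedly that the products of $p(q)$ with
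$\la\infty,u\ra$ depend only on $u|_{\lceil\ell(q)\rceil}$.

We first treat $u\in\Gamma_j$, by induction on $j$. The datum $0$ satisfies FT2
trivially. Let $u=g_w+\lambda_\sigma$ with $w\in A_j$, so that $u|_j=g_w|_j$. At
points of level at most $j-2$, the data $u$ and $g_w$ agree, and FT2 for $u$
follows from FT2 for $g_w$. At any other point $q$ where $u$ does not vanish, we
have $\psi_u(q)=0$ and $p(q)\in p(\varepsilon_w)$. Hence $p(q)=\la s,v\ra$ for
some $s\leq j$ and some $v$ with $v|_j=w$. By \eqref{eq:units}, $(uv)|_j=w$, and
so $\la\infty,u\ra\,p(q)=p(q)$. The case $u=h_w+\rho_{\varepsilon_w,\eta}$ is
symmetric.

Next, FT2 passes from $u$ and $v$ to $uv$. If $\chi_{uv}(q)>0$, then $\chi_v(q)>0$
and $\chi_u(r_v(q))>0$. Since $p(r_v(q))=p(q)$, both $\la\infty,v\ra$ and
$\la\infty,u\ra$ fix $p(q)$ from the left, and so does their product. If
$\psi_{uv}(q)\neq0$, then both $\psi_u(q)$ and $\psi_v(q)$ are nonzero, and the
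same argument applies on the right.

Finally, let $u\in A_\infty$ and $q\in T$ be arbitrary, and choose an integer
$m\geq\ell(q)+3$. By (b), there is a product $u'$ of elements of $\Gamma$ with
$u'|_m=u|_m$. The data $u$ and $u'$ agree at $q$, and they have the same products
with $p(q)$. So FT2 holds for $u$ at $q$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq3$, the sphere $\Sph^n$ carries a continuous associative
multiplication that has a zero and satisfies $S=ESE$.
\end{theorem}

\begin{proof}
Let $\A$ be a full folding tower and let $S=S(\A)$. By Proposition
\ref{prop:sphere}, $S$ is homeomorphic to $\Sph^n$. By Propositions
\ref{prop:action} and \ref{prop:env}, it is a semigroup whose zero is the root of
$B$.

Let $x=[\theta,a,z]\in S^\circ$ and $q=c(\theta)$. Choose a closed edge
$\varepsilon$ containing $q$ and a side $\sigma$ of $\varepsilon$ with
$\sigma(q)=\theta$. Choose $\eta\in\{1,-1\}$ with $\eta z_1\geq0$. Let $u$ and $v$
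be the idempotents given by FT3, and put $e=\la\infty,u\ra$ and
$f=\la\infty,v\ra$. These are idempotents of $S$. Since $\kappa_\infty=1$ and
$z_1*\eta=\eta|z_1|=z_1$, we obtain
\[
ex=[\sigma(q),\min(a,1),z]=x,\qquad xf=[\theta,a,(z_1*\eta,z')]=x.
\]
So the closed set $ESE$ contains the dense set $S^\circ$, and therefore equals $S$.
\end{proof}

\section{Comparison with the two-dimensional setting}

The construction uses one dimension for the tree, one for the left action and one
for the right action. The remaining $n-3$ coordinates are passive. No dimension
can be saved, because of the following result.

\begin{fact}[Cohen and Koch \cite{CK65}; see also \cite{Mc71}]\label{fact:CK}
If $S$ is a semigroup on a closed connected $2$-manifold and $S=ESE$, then $S=K$.
\end{fact}

\begin{corollary}
For $n\geq1$, the following are equivalent:
\begin{enumerate}
\item $n\geq3$;
\item $\Sph^n$ carries a semigroup structure with a zero and $S=ESE$;
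\item some closed connected $n$-manifold carries a semigroup structure with
$S=ESE$ and $S\neq K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item 1 implies item 2 by Theorem \ref{thm:main}, and item 2 clearly implies
item 3. Fact \ref{fact:CK} excludes item 3 for $n=2$. If $S$ were as in item 3
with $n=1$, then $S\times S$ would be such a semigroup on the torus, which is
again excluded by Fact \ref{fact:CK}.
\end{proof}

\noindent The conclusion of Cohen and Koch does hold in all dimensions if finitely
many idempotents provide all the identities. The proof below is a localization of
the classical argument for monoids \cite{MS59}. We include it because it explains
why an infinite recursion is needed in Section 6.

\begin{prop}\label{prop:finite}
Let $S$ be a semigroup on a closed connected manifold. If $S=FSF$ for a finite set
$F\subseteq E$, then $S=K$.
\end{prop}

\begin{proof}
Let $e\in F$ be such that $SeS$ is maximal among the ideals $SfS$ with $f\in F$.
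It suffices to show that every such $e$ lies in $K$, for then $F\subseteq K$.

Suppose that $e\in fSf'$ with $f,f'\in F$. Then $eS\subseteq fS$ and
$Se\subseteq Sf'$, and by maximality $SfS=SeS=Sf'S$. Compact semigroups are stable
\cite{AHK65}: two comparable principal right (or left) ideals are equal if their
generators generate the same two-sided ideal. So $fS=eS$ and $Sf'=Se$, whence
$fSf'\subseteq eSe$. The finitely many closed sets $fSf'$ cover $S$. Therefore the
compact connected monoid $M=eSe$ contains a neighbourhood of $e$ in $S$.

Choose a chart in which $e$ is the origin and the closed unit ball $V$ lies in
$M$. For $x\in M$ close to $e$, the map $y\mapsto y-xy$, computed in this chart,
sends $V$ into $V$. By Brouwer's theorem it has a fixed point, and this gives
$y\in M$ with $xy=e$. In a compact monoid, right invertible elements are
invertible. So the group of units of $M$ is a neighbourhood of $e$, and hence is
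open in $M$. It is also closed, so $M$ is a group. Since $M$ contains
$eKe\subseteq K$, it follows that $e\in K$.
\end{proof}

\section{Examples}

\subsection{A single fibre}

Let $n=3$, let $\A$ be a full folding tower, and let $q$ be a point in an open
middle segment. On the two sides over $q$, use the coordinates $\alpha=1-a$ and
$\alpha=a-1$, respectively. The fibre $\pi^{-1}(p(q))$ then becomes the square
$\{(\alpha,z)\in[-1,1]^2\}$ with its boundary collapsed to $p(q)$.

Let $u_\pm$ and $v_\pm$ be the idempotents given by FT3 for the two sides and the
two signs. For $t\in[0,1]$, put
\[
e^\pm_t=\la\ell(q)+3+t,\,u_\pm\ra,\qquad f^\pm_t=\la\ell(q)+3+t,\,v_\pm\ra.
\]
These idempotents act on the fibre by
\[
e^\pm_t(\alpha,z)=(\pm\max(|\alpha|,1-t),\,z),\qquad
(\alpha,z)f^\pm_t=(\alpha,\,\pm\max(|z|,1-t)).
\]
For $t=1$ they fold the $2$-sphere onto a hemisphere, and for $t=0$ they collapse
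it to a point. Each of the four quadrants is fixed by one pair
$(e_1^\pm,f_1^\pm)$. This is the covering of a sphere by sets $eSf$ that we took
from \cite{Hu63}. Here, however, the four arcs of idempotents run through the
interior of a $3$-manifold.

\subsection{Products}

The condition $S=ESE$ is preserved by products. So every finite product of spheres
of dimensions at least three carries a multiplication with a zero and $S=ESE$.
Next, let $M$ be any closed connected manifold with the multiplication $xy=x$, and
let $n\geq3$. Then $M\times\Sph^n$ satisfies $S=ESE$, and its minimal ideal is the
proper submanifold $M\times\{0\}$.

We do not determine all the closed manifolds that carry a multiplication with a
zero and $S=ESE$. In particular, we do not know whether every simply connected
closed manifold of dimension at least three does.

\begin{thebibliography}{99}

\bibitem{AHK65} L.~W. Anderson, R.~P. Hunter and R.~J. Koch, Some results on
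stability in semigroups, \emph{Trans. Amer. Math. Soc.} 117 (1965), 521--529.

\bibitem{Br60a} M. Brown, A proof of the generalized Schoenflies theorem,
\emph{Bull. Amer. Math. Soc.} 66 (1960), 74--76.

\bibitem{Br60b} M. Brown, Some applications of an approximation theorem for
inverse limits, \emph{Proc. Amer. Math. Soc.} 11 (1960), 478--483.

\bibitem{CK65} H. Cohen and R.~J. Koch, Acyclic semigroups and multiplications on
two-manifolds, \emph{Trans. Amer. Math. Soc.} 118 (1965), 420--427.

\bibitem{Da86} R.~J. Daverman, \emph{Decompositions of Manifolds}, Academic Press,
1986.

\bibitem{HM66} K.~H. Hofmann and P.~S. Mostert, \emph{Elements of Compact
Semigroups}, Charles E. Merrill, 1966.

\bibitem{Hu63} A.~L. Hudson, Example of a nonacyclic continuum semigroup $S$ with
zero and $S=ESE$, \emph{Proc. Amer. Math. Soc.} 14 (1963), 648--653.

\bibitem{KW58} R.~J. Koch and A.~D. Wallace, Admissibility of semigroup structures
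on continua, \emph{Trans. Amer. Math. Soc.} 88 (1958), 277--287.

\bibitem{Mc71} J.~D. McCharen, Semigroups on finitely floored spaces,
\emph{Trans. Amer. Math. Soc.} 156 (1971), 85--89.

\bibitem{MS59} P.~S. Mostert and A.~L. Shields, Semigroups with identity on a
manifold, \emph{Trans. Amer. Math. Soc.} 91 (1959), 380--389.

\bibitem{RS72} C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to
Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Wa53} A.~D. Wallace, Cohomology, dimension and mobs, \emph{Summa Brasil.
Math.} 3 (1953), 43--55.

\bibitem{Wa55} A.~D. Wallace, The structure of topological semigroups,
\emph{Bull. Amer. Math. Soc.} 61 (1955), 95--112.

\end{thebibliography}

\end{document}
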